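\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}{Problem}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Sg}{Sg}

\title{A Quadratic-Time Test for Difference Terms\\ in Idempotent Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How quickly can one decide whether a finite idempotent algebra generates a
variety with a difference term? We show that time quadratic in the size of the
input suffices. For an $n$-element groupoid this lowers the bound of DeMeo,
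Freese and Valeriote from $O(n^{14})$ to $O(n^4)$. When the variety has a
difference term, we also construct a circuit for one in polynomial time.
\end{abstract}

\section{Introduction}

Let $\mathcal V$ be a variety and let $[\cdot,\cdot]$ be the term condition
commutator. A ternary term $d$ is called a \emph{difference term} for
$\mathcal V$ if
\begin{equation}\label{eq:def}
d(a,a,b)=b \qquad\text{and}\qquad d(a,b,b)\mathrel{[\theta,\theta]}a
\end{equation}
whenever $\theta$ is a congruence of a member of $\mathcal V$ and
$(a,b)\in\theta$.

Such terms provide a common setting for congruence modular and congruence
meet-semidistributive varieties. Kearnes~\cite{K} developed commutator theory
in this setting, and Kearnes, Szendrei and Willard~\cite{KSW16} extended to it
the finite basis theorems of McKenzie and Willard. The latter three authors
raised the following question in~\cite{KSW17}.

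\begin{prob}\label{prob:1}
Given a finite algebra $\alg A$ in a finite language, how efficiently can one
decide whether $\V(\alg A)$ has a difference term, and how hard is it to find
one?
\end{prob}

In general the decision problem is EXPTIME-complete, as a consequence
of~\cite[Theorem~9.2]{FV}. DeMeo, Freese and Valeriote~\cite{DFV} proved that it
can be solved in polynomial time when $\alg A$ is idempotent. Write $n=|A|$,
let $m$ be the total number of entries in the operation tables of $\alg A$, and
let $r$ be the largest arity of a basic operation. The two tests
in~\cite{DFV} have stated running times
\[
O(rm^4n^4+n^{14})\qquad\text{and}\qquad O(rm^2n^{10}+n^{13}),
\]
and we know of no better bound in the literature. Both tests rest on Kearnes's
tame congruence theoretic characterization of difference terms~\cite{K}, and
both compute commutators in $3$-generated subalgebras of $\alg A^2$.

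The same paper computes, in time $O(r^2m^2n^7+n^9)$, the table of a term
operation that satisfies~\eqref{eq:def} in the single algebra $\alg A$. Such an
operation need not come from a difference term for $\V(\alg A)$, even when the
variety has one (Example~\ref{ex:A5}).

Our main result addresses both parts of Problem~\ref{prob:1}.

\begin{theorem}\label{thm:main}
Let $\alg A$ be a finite idempotent algebra in a finite language.
\begin{enumerate}
\item One can decide whether $\V(\alg A)$ has a difference term in time
$O(rmn^2)$, and hence in time $O(m^2)$.
\item If it has one, then a circuit with $O(n^6)$ gates representing a
difference term for $\V(\alg A)$ can be constructed in time $O(rmn^4+rn^7)$.
The table of this term on $A$ can be computed in time $O(rmn^4+rn^8)$.
\end{enumerate}
\end{theorem}

For groupoids, both decision bounds of~\cite{DFV} are $O(n^{14})$ and ours is
$O(n^4)$. Our bound is also smaller than the bound $O(rmn^3)$
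of~\cite[Theorem~6.3]{FV} for testing whether $\V(\alg A)$ omits
type~$\mathbf 1$, which is only the opening step of the first test
in~\cite{DFV}.

The improvement comes from a new characterization, Theorem~\ref{thm:blocker},
that can be checked without generating subalgebras of $\alg A^2$. The only
obstruction to a difference term is a pair of subuniverses
$\emptyset\ne C\subsetneq B$ of $\alg A$ together with a strictly simple
abelian algebra $\alg S\in\HS(\alg A)$, such that a basic operation $f$ applied
to elements of $B$ takes its value in $C$ as soon as one of the arguments on
which $f^{\alg S}$ depends lies in $C$. In Section~\ref{sec:hard} we use this
characterization to show that the decision problem is P-complete and at least
as hard as the Orthogonal Vectors problem.

Our obstructions are modelled on the cube term blockers of Markovi\'c, Mar\'oti
and McKenzie~\cite{MMM}, and the relations they produce are crosses of the kind
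studied by Kearnes and Szendrei~\cite{KS}. Kazda and Zhuk~\cite{KZ} showed how
to find cube term blockers in polynomial time by looking in $2$-generated
subalgebras. The two recursions that we use to combine local terms are those
of~\cite{DFV}, and the way we encode them by circuits is due to Kazda,
Opr\v{s}al, Valeriote and Zhuk~\cite{KOVZ}, who used it for Maltsev terms.

\section{Background and Notation}\label{sec:background}

Throughout, $\alg A$ is a finite idempotent algebra in a finite language, with
$n\ge2$ elements. Its unary basic operations are identity maps and we discard
them. We assume that some operation remains, since otherwise $\V(\alg A)$ is
the variety of sets and has no difference term. By idempotence, every
congruence class of a member of $\V(\alg A)$ is a subuniverse.

A \emph{two-element set} is a two-element algebra whose basic operations are
projections. An idempotent algebra $\alg M$ is \emph{affine} if $M$ carries an
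abelian group structure such that $x-y+z$ is a term operation and each basic
operation has the form
\begin{equation}\label{eq:linear}
f(x_1,\dots,x_k)=\lambda_{f,1}(x_1)+\dots+\lambda_{f,k}(x_k),
\end{equation}
where the $\lambda_{f,i}$ are group endomorphisms whose sum is the identity.
The translations $x\mapsto x+c$ are then automorphisms, so any element can be
chosen as the zero. The only substantial structural result we need is the
following.

\begin{proposition}\label{prop:affine}
The variety $\V(\alg A)$ omits type~$\mathbf 1$ if and only if $\HS(\alg A)$
contains no two-element set. In that case every finite abelian algebra in
$\V(\alg A)$ is affine.
\end{proposition}

\begin{proof}
For the first statement see~\cite[Proposition~2.1]{FV}. The second is due to
Hobby and McKenzie~\cite{HM}; another proof is given in~\cite{BKS}.
\end{proof}

A finite idempotent algebra $\alg S$ is \emph{strictly simple} if $|S|\ge2$ and
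any two distinct elements generate it. Such an algebra is simple, so
Proposition~\ref{prop:affine}, applied to $\alg S$, shows that a strictly
simple abelian algebra is either a two-element set or affine.

\begin{lemma}\label{lem:quotient}
Every nontrivial finite idempotent affine algebra $\alg M$ has a strictly
simple affine quotient.
\end{lemma}

\begin{proof}
Let $H$ be maximal among the proper subuniverses containing $0$. Then $H$ is
closed under $x-y+z$ and under the maps
$\lambda_{f,i}(y)=f(0,\dots,y,\dots,0)$, so its cosets are the classes of a
congruence. The quotient is affine, and its only proper subuniverse containing
$0$ is $\{0\}$. By translation, it is strictly simple.
\end{proof}

Let $\cB$ be the set of subuniverses $\Sg(a,b)$ of $\alg A$ with $a\ne b$. For
$B\in\cB$ put
\[
\nu_B=\{(c,c')\in B^2:\Sg(c,c')\ne B\}.
\]
This relation is reflexive and symmetric. By the \emph{components} of $B$ we
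mean the connected components of the graph $(B,\nu_B)$. Let $\cT$ be the list
of the algebras $\alg B/\nu_B$, with one entry for each $B\in\cB$ such that
$\nu_B$ is a congruence of $\alg B$. Let $\cS$ be the sublist of abelian
members of $\cT$.

The first part of the next lemma restates known facts;
see~\cite{BJ} and~\cite[Section~2]{FV}.

\begin{lemma}\label{lem:sections}
Up to isomorphism, the members of $\cT$ are exactly the strictly simple
algebras in $\V(\alg A)$. Moreover,
\begin{equation}\label{eq:sum}
\sum_{\alg S\in\cT}|S|\le n^2\qquad\text{and}\qquad
\sum_{\alg S\in\cT}|S|^2\le 2n^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\nu_B$ is a congruence, then it has at least two classes and any two
elements from different classes generate $\alg B$. So $\alg S=\alg B/\nu_B$ is
strictly simple, and at least $|S|(|S|-1)$ ordered pairs generate $\alg B$. A
pair generates only one subalgebra, so $\sum_{\cT}|S|(|S|-1)\le n^2$. This
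gives~\eqref{eq:sum}.

Now let $\alg S\in\V(\alg A)$ be strictly simple. Choose a surjective
homomorphism $h\colon\alg B\to\alg S$, where $\alg B$ is a subalgebra of a
finite power of $\alg A$ and $|B|$ is as small as possible. The image of a
proper subuniverse of $\alg B$ is a proper subuniverse of $\alg S$, so $h$ is
constant on every proper subuniverse. Some coordinate projection is
nonconstant on $B$. Its fibres are proper subuniverses, so $h$ factors through
it, and we may assume that $\alg B\le\alg A$. Two elements with different
images under $h$ generate $\alg B$, while two elements with the same image lie
in a class of $\ker h$, which is a proper subuniverse. Thus $B\in\cB$ and
$\ker h=\nu_B$.
\end{proof}

\section{The Characterization by Blockers}\label{sec:char}

\subsection{Blockers}

A \emph{place} is a pair $(f,i)$, where $f$ is a basic operation symbol and $i$
is one of its argument positions. For an algebra $\alg S$, let $E(\alg S)$ be
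the set of places $(f,i)$ such that $f^{\alg S}$ depends on its $i$th variable.
For a subuniverse $B$ of $\alg A$ and a subset $C\subseteq B$, let $K(C,B)$ be
the set of places $(f,i)$ such that
\[
f(B,\dots,B,C,B,\dots,B)\subseteq C\qquad\text{($C$ in position $i$).}
\]

\begin{definition}
A \emph{difference term blocker} of $\alg A$, or simply a \emph{blocker}, is a
triple $(C,B,\alg S)$ in which $B$ is a subuniverse of $\alg A$,
$\emptyset\ne C\subsetneq B$, the algebra $\alg S\in\HS(\alg A)$ is strictly
simple and abelian, and
\[
E(\alg S)\subseteq K(C,B).
\]
\end{definition}

By Lemma~\ref{lem:sections} we may always take $\alg S$ from the list $\cS$.

\begin{lemma}\label{lem:blocks}
If $\alg A$ has a blocker, then $\V(\alg A)$ has no difference term.
\end{lemma}

\begin{proof}
Let $(C,B,\alg S)$ be a blocker and let $u,v$ be distinct elements of $S$. We
claim that
\[
R=(C\times S)\cup(B\times\{v\})
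\]
is a subuniverse of $\alg B\times\alg S$. Apply a basic operation $f$ to pairs
$(b_i,w_i)\in R$. If $b_i\in C$ for some $i$ with $(f,i)\in E(\alg S)$, then
the first coordinate of the result is in $C$. Otherwise $w_i=v$ for all such
$i$, and the second coordinate is $f(v,\dots,v)=v$. This proves the claim.

Take $a\in C$ and $b\in B\setminus C$. Since $\alg S$ is abelian, a difference
term would send the elements $(a,u)$, $(a,v)$, $(b,v)$ of $R$ to $(b,u)$, which
is not in $R$.
\end{proof}

\begin{lemma}\label{lem:set}
If $\HS(\alg A)$ contains a two-element set, then $\alg A$ has a blocker.
\end{lemma}

\begin{proof}
Let $h$ map $\alg B\le\alg A$ onto a two-element set $\alg S$, and let $C$ be a
class of $\ker h$. If $(f,i)\in E(\alg S)$, then $h(f(b_1,\dots,b_k))=h(b_i)$
for all $b_1,\dots,b_k\in B$. Hence $(f,i)\in K(C,B)$.
\end{proof}

\subsection{Algebras without blockers}

In the next four lemmas we assume that $\alg A$ has no blocker. By
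Lemma~\ref{lem:set} and Proposition~\ref{prop:affine}, every finite abelian
algebra in $\V(\alg A)$ is then affine. Fix a
representation~\eqref{eq:linear} for each member of $\cS$.

\begin{lemma}\label{lem:q}
For all $\alg S\in\cS$, $u,v\in S$ and $a,b\in A$ there is a term $q$ with
$q^{\alg A}(a,a,b)=b$ and $q^{\alg S}(u,v,v)=u$.
\end{lemma}

\begin{proof}
If $a=b$ take $q=x$, and if $u=v$ take $q=z$. Otherwise let $B=\Sg(a,b)$.
Define a digraph on $B$ by drawing an edge
\[
b_i\longrightarrow f(b_1,\dots,b_k)
\qquad\text{for all }(f,i)\in E(\alg S)\text{ and }b_1,\dots,b_k\in B.
\]
The set $C$ of vertices reachable from $a$ satisfies
$E(\alg S)\subseteq K(C,B)$. There is no blocker, so $C=B$. Choose a shortest
path $a=c_0\to c_1\to\dots\to c_l=b$.

Let $R$ be the subuniverse of $\alg B\times\alg S$ generated by $(a,u)$,
$(a,v)$ and $(b,v)$. We must show that $(b,u)\in R$. The last two generators
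generate $B\times\{v\}$, and the first two generate $\{c_0\}\times S$.

Suppose that $j<l$ and $\{c_j\}\times S\subseteq R$. Write
$c_{j+1}=f(b_1,\dots,b_k)$ with $b_i=c_j$ and $(f,i)\in E(\alg S)$. Then
$\lambda_{f,i}\ne0$, so there is $w\in S$ with $\lambda_{f,i}(w)\ne0$. The set
$R$ contains
\[
f\bigl((b_1,v),\dots,(c_j,v+w),\dots,(b_k,v)\bigr)
=\bigl(c_{j+1},\,v+\lambda_{f,i}(w)\bigr).
\]
This pair and $(c_{j+1},v)$ generate $\{c_{j+1}\}\times S$, because $\alg S$ is
strictly simple. By induction, $\{b\}\times S\subseteq R$.
\end{proof}

\begin{lemma}[cf.~{\cite[Section~5]{DFV}}]\label{lem:p}
For all $\alg S\in\cS$ and $u,v\in S$ there is a term $p$ such that $\alg A$
satisfies $p(x,x,y)\approx y$ and $p^{\alg S}(u,v,v)=u$.
\end{lemma}

\begin{proof}
List the elements of $A^2$ as $(a_j,b_j)$, $1\le j\le n^2$. Put $p_0=x$ and
\begin{equation}\label{eq:p}
p_j(x,y,z)=q_j\bigl(p_{j-1}(x,y,z),\,p_{j-1}(y,y,z),\,z\bigr),
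\end{equation}
where $q_j$ is given by Lemma~\ref{lem:q} for $\alg S$, $u$, $v$ and the
elements $a=p_{j-1}(a_j,a_j,b_j)$ and $b=b_j$. Inductively,
$p_j(u,v,v)=q_j(u,v,v)=u$. The choice of $q_j$ gives $p_j(a_j,a_j,b_j)=b_j$,
and for $i<j$ induction gives $p_j(a_i,a_i,b_i)=q_j(b_i,b_i,b_i)=b_i$. Take
$p=p_{n^2}$.
\end{proof}

\begin{lemma}[cf.~{\cite[Section~5]{DFV}}]\label{lem:t}
There is a term $t$ such that $\alg A$ satisfies $t(x,x,y)\approx y$ and every
member of $\cS$ satisfies $t(x,y,y)\approx x$.
\end{lemma}

\begin{proof}
List the pairs $(\alg S,w)$ with $\alg S\in\cS$ and $w\in S$ as
$(\alg S_j,w_j)$, $1\le j\le J$. Put $t_0=z$ and
\begin{equation}\label{eq:t}
t_j(x,y,z)=p^{(j)}\bigl(x,\,t_{j-1}(x,y,y),\,t_{j-1}(x,y,z)\bigr),
\end{equation}
where $p^{(j)}$ is given by Lemma~\ref{lem:p} for $\alg S_j$, $u=0$ and
$v=t_{j-1}(0,w_j,w_j)$. Inductively, $\alg A$ satisfies
$t_j(x,x,y)\approx p^{(j)}(x,x,y)\approx y$. In $\alg S_j$ we have
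$t_j(0,w_j,w_j)=0$, and for $i<j$ induction gives
$t_j(0,w_i,w_i)=p^{(j)}(0,0,0)=0$ in $\alg S_i$. Thus $t=t_J$ satisfies
$t(0,w,w)=0$ for all $\alg S\in\cS$ and $w\in S$. Since translations are
automorphisms, each $\alg S\in\cS$ satisfies $t(x,y,y)\approx x$.
\end{proof}

It remains to pass from the strictly simple abelian algebras to all finite
abelian algebras. We show that $n$ iterations of $t$ are enough.

\begin{lemma}\label{lem:d}
With $t$ as in Lemma~\ref{lem:t}, put $d_0=z$ and
\begin{equation}\label{eq:d}
d_k(x,y,z)=t\bigl(x,\,d_{k-1}(x,y,y),\,d_{k-1}(x,y,z)\bigr).
\end{equation}
Then $d_n$ is a difference term for $\V(\alg A)$.
\end{lemma}

\begin{proof}
By induction, $\V(\alg A)$ satisfies $d_k(x,x,y)\approx y$ for every $k$. Put
$e_k(x,y)=d_k(x,y,y)$. For fixed $x$, the map $y\mapsto e_k(x,y)$ is the $k$th
iterate of $y\mapsto t(x,y,y)$. In particular the members of $\cS$ satisfy
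$e_k(x,y)\approx x$ for $k\ge1$.

Let $N=n!$. Every self-map $\varphi$ of $A$ satisfies
$\varphi^{k+N}=\varphi^k$ for $k\ge n$. Therefore $\alg A$, and with it
$\V(\alg A)$, satisfies
\begin{equation}\label{eq:period}
e_k(x,e_N(x,y))\approx e_k(x,y)\qquad\text{for all }k\ge n.
\end{equation}

Let $\alg M\in\V(\alg A)$ be finite and abelian, let $a,b\in M$, and put
$c=e_N(a,b)$. By~\eqref{eq:period}, $e_N(a,c)=c$. Suppose that $c\ne a$. The
subalgebra generated by $a$ and $c$ is affine, so by
Lemmas~\ref{lem:quotient} and~\ref{lem:sections} there is a homomorphism $h$
from it onto a member of $\cS$. The elements $h(a)$ and $h(c)$ generate that
member and so are distinct. But $h(c)=e_N(h(a),h(c))=h(a)$, a contradiction.
Hence $c=a$, and~\eqref{eq:period} gives $e_n(a,b)=e_n(a,c)=a$. Thus every
finite abelian member of $\V(\alg A)$ satisfies $d_n(x,y,y)\approx x$.

Finally, let $\theta$ be a congruence of any member of $\V(\alg A)$, let
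$(a,b)\in\theta$, and put $\delta=[\theta,\theta]$. The subalgebra $\alg G$
generated by $a$ and $b$ is finite, and by idempotence it lies in one
$\theta$-class. Since $\theta$ centralizes $\theta$ modulo $\delta$, the
algebra $\alg G/(\delta|_G)$ is abelian. It follows that
$d_n(a,b,b)\mathrel\delta a$.
\end{proof}

\begin{theorem}\label{thm:blocker}
A finite idempotent algebra $\alg A$ generates a variety with a difference term
if and only if it has no difference term blocker.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:blocks} and~\ref{lem:d}.
\end{proof}

\begin{example}
In~\cite[Section~3]{DFV} the groupoid
\[
\begin{array}{c|cccc}
\cdot&0&1&2&3\\\hline
0&0&2&1&3\\
1&2&1&0&3\\
2&1&0&2&3\\
3&3&0&0&3
\end{array}
\]
is used to show that the tame congruence theoretic obstruction can occur in a
subalgebra of $\alg A^2$ without occurring in a subalgebra of $\alg A$. A
blocker can be read off the table. The subalgebra $\alg S$ on $\{0,1,2\}$ is
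$(\mathbb Z_3,-x-y)$, and $0\cdot3=3\cdot0=3$. So $(\{3\},\{0,3\},\alg S)$ is a
blocker.
\end{example}

\subsection{Minimal blockers}

There may be exponentially many pairs $C\subsetneq B$. The next lemma leaves at
most one for each member of $\cB$. Call a component $C$ of $B\in\cB$ a
\emph{candidate} if $C\ne B$ and $K(C,B)$ contains at least one place of every
basic operation. In the terminology of~\cite{MMM}, this says that $(C,B)$ is a
cube term blocker.

\begin{lemma}\label{lem:minimal}
Let $(C,B,\alg S)$ be a blocker with $|B|$ as small as possible. Then
$B\in\cB$, and $C$ is a candidate component of $B$. If $\alg S$ is not a
two-element set, then $C$ is the only candidate component of $B$.
\end{lemma}

\begin{proof}
Let $a\in C$, $b\in B\setminus C$ and $B'=\Sg(a,b)$. Then
$(C\cap B',B',\alg S)$ is a blocker, so $B'=B$. Hence $B\in\cB$, and no edge of
$\nu_B$ joins $C$ to $B\setminus C$. Since $\alg S$ is nontrivial and
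idempotent, $E(\alg S)$ contains a place of every basic operation, and so does
$K(C,B)$. In particular $C$ is a proper subuniverse of $\alg B$, whence
$C^2\subseteq\nu_B$. So $C$ is a component, and it is a candidate.

A strictly simple algebra whose operations are all projections is a two-element
set. So if $\alg S$ is not a two-element set, some $f^{\alg S}$ depends on at
least two variables. Let $C'$ be a candidate component of $B$ and choose
$(f,j)\in K(C',B)$. There is $i\ne j$ with $(f,i)\in E(\alg S)$. Applying $f$
to a tuple over $B$ with $i$th entry in $C$ and $j$th entry in $C'$ gives an
element of $C\cap C'$. Therefore $C'=C$.
\end{proof}

\section{The Algorithm and its Running Time}\label{sec:alg}

We count steps of a random access machine with words of $O(\log m)$ bits. A
value of a basic operation can be looked up in time $O(r)$. Let $\ell$ be the
number of places. Since $kn^2\le2n^k$ for $k,n\ge2$, we have
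\begin{equation}\label{eq:places}
rn^2\le\ell n^2\le 2m .
\end{equation}

A \emph{circuit} is a sequence of gates, each of which applies a basic
operation to variables or to earlier gates. Each gate represents a term. A
\emph{derivation} of $\Sg(a,b)$ is a circuit in two variables whose gates, on
input $(a,b)$, take every value in $\Sg(a,b)\setminus\{a,b\}$ exactly once.
By~\cite[Proposition~6.1]{FV}, $\Sg(a,b)$ can be computed in time $O(rm)$. We
obtain a derivation within the same bound by recording how each element first
arises.

We can afford only $O(rm)$ steps for each pair of elements of $A$. Our test for
abelianness takes longer than this, but~\eqref{eq:sum} will bound its total
cost.

\begin{proposition}\label{prop:abelian}
Given the tables of $\alg S\in\cT$, with $s=|S|$, one can decide in time
$O(rms^2)$ whether $\alg S$ is a two-element set, affine, or nonabelian. In the
affine case one also obtains a representation~\eqref{eq:linear} and the set
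$E(\alg S)$.
\end{proposition}

\begin{proof}
Two-element sets are recognized in time $O(rm)$, so assume that $\alg S$ is not
one. Then $\alg S$ is abelian if and only if it is affine.

Let $T$ consist of the identity map and the automorphisms of $\alg S$ without
fixed points. We claim that if $\alg S$ is affine, then $T$ is its group of
translations. Every translation is in $T$. Conversely, let $\varphi$ be an
automorphism without fixed points. By~\eqref{eq:linear}, the map
$x\mapsto\varphi(x)-x$ is an endomorphism of $\alg S$. Its image is a
subuniverse that omits $0$, so it has one element. Thus $\varphi$ is a
translation.

To compute $T$, fix distinct $a,b\in S$ and a derivation of $S=\Sg(a,b)$. For
each of the $s^2$ possible images of $(a,b)$, the derivation determines the
only map that could be an automorphism, and this map can be tested in time
$O(rm)$. Now make the following checks.
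\begin{enumerate}
\item For each $y\in S$ there is exactly one $\tau_y\in T$ with $\tau_y(a)=y$.
\item The operation $x+y:=\tau_y(x)$ makes $S$ an abelian group with zero $a$.
\item For each place $(f,i)$, the map
$\lambda_{f,i}(y):=f(a,\dots,a,y,a,\dots,a)$, with $y$ in position $i$, is
additive.
\item Equation~\eqref{eq:linear} holds for every basic operation.
\end{enumerate}
These checks take time $O(s^3+\ell s^2+rm)$, which is $O(rms^2)$
by~\eqref{eq:places}. If $\alg S$ is affine they all succeed, by the claim. If
they all succeed, then $\alg S$ is a reduct of a module and so is abelian. In
that case $E(\alg S)$ is the set of places with $\lambda_{f,i}\ne0$.
\end{proof}

\begin{theorem}\label{thm:time}
In time $O(rmn^2)$ one can decide whether $\V(\alg A)$ has a difference term,
and find a blocker if it does not.
\end{theorem}

\begin{proof}
The algorithm has four steps.
\begin{enumerate}
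\item Compute $\cB$ and, for each $B\in\cB$, the relation $\nu_B$ and the
components.
\item Compute $\cT$ and $\cS$. If $\cS$ contains a two-element set, answer
``no''. Otherwise compute $E(\alg S)$ for each $\alg S\in\cS$.
\item For each $B\in\cB$ that has a candidate component, choose one, call it
$C_B$, and store $K(C_B,B)$.
\item If $E(\alg S)\subseteq K(C_B,B)$ for some $\alg S\in\cS$ and some such
$B$, answer ``no''. Otherwise answer ``yes''.
\end{enumerate}
If the answer is ``no'', we have a blocker, either from the proof of
Lemma~\ref{lem:set} or as the triple $(C_B,B,\alg S)$. Conversely, suppose that
$\alg A$ has a blocker and that the algorithm does not stop in Step~2. Take a
blocker $(C,B,\alg S)$ with $\alg S\in\cS$ and $|B|$ as small as possible. By
Lemma~\ref{lem:minimal}, $B\in\cB$ and $C=C_B$, so Step~4 answers ``no''. The
algorithm is therefore correct by Theorem~\ref{thm:blocker}.

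For Step~1, compute all the sets $\Sg(a,b)$ and their sizes in time
$O(rmn^2)$. Elements $c,c'$ of $B$ generate $\alg B$ exactly when
$|\Sg(c,c')|=|B|$, so $\nu_B$ and the components of $B$ can be found in time
$O(n^2)$. We avoid listing $B$ twice by marking its generating pairs when we
first meet it. This adds $O(n^4)\subseteq O(mn^2)$ steps.

For Step~2, first check whether every component of $B$ is a clique. If so,
$\nu_B$ is an equivalence relation. Choose a representative of each class. Then
$\nu_B$ is a congruence if and only if, for every entry of the tables of
$\alg B$, replacing the arguments by their representatives preserves the class
of the value. This test, and the construction of the tables of $\alg B/\nu_B$,
take time $O(rm)$ for each $B$. By~\eqref{eq:sum}, applying
Proposition~\ref{prop:abelian} to all members of $\cT$ takes time
\[
O\Bigl(rm\sum_{\alg S\in\cT}|S|^2\Bigr)\subseteq O(rmn^2).
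\]

For Step~3, one pass through the tables of $\alg B$ determines $K(C,B)$ for all
components $C$ at once. Start with all places in each of these sets. For each
entry $f(b_1,\dots,b_k)$ and each $i$, let $C$ be the component of $b_i$, and
delete $(f,i)$ from $K(C,B)$ if the entry is not in $C$. This, together with
the search for a candidate, takes time $O(\ell n+rm)\subseteq O(rm)$ for each
$B$.

Step~4 makes at most $n^4$ comparisons of sets of places. By~\eqref{eq:places}
these take time $O(\ell n^4)\subseteq O(mn^2)$.
\end{proof}

Since $rn^2\le2m$, this proves Theorem~\ref{thm:main}(1). By
Proposition~\ref{prop:affine} and Lemma~\ref{lem:sections}, the first two steps
also decide in time $O(rmn^2)$ whether $\V(\alg A)$ omits type~$\mathbf 1$.

\section{Efficiently Computing a Difference Term}\label{sec:term}

We begin by showing that a difference term for the variety is more than a term
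that satisfies~\eqref{eq:def} in the generating algebra.

\begin{example}\label{ex:A5}
Let $\alg A=(G,xy^{-1}z)$, where $G$ is a finite nonabelian simple group. The
basic operation is a difference term for $\V(\alg A)$. Since $\alg A$ is simple
and nonabelian, the term $d(x,y,z)=z$ also satisfies~\eqref{eq:def} for all
congruences of $\alg A$. It fails~\eqref{eq:def} in the subalgebra formed by
any nontrivial cyclic subgroup.
\end{example}

\begin{theorem}\label{thm:circuit}
If $\V(\alg A)$ has a difference term, then a circuit for one with at most
$16n^6$ gates can be constructed in time $O(rmn^4+rn^7)$. Its table on $A$ can
be computed in additional time $O(rn^8)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:blocks} there is no blocker, so we can follow the proofs of
Lemmas~\ref{lem:q}--\ref{lem:d}. First compute $\cS$ and the
representations~\eqref{eq:linear}. For each $\alg S\in\cS$, store a derivation
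of $S$ from every pair of distinct elements. By Theorem~\ref{thm:time}
and~\eqref{eq:sum} this takes time $O(rmn^2)$. Below, $s=|S|$.

\emph{The terms $q$.} In Lemma~\ref{lem:q}, we can find a derivation of $B$,
the digraph with a witnessing table entry for each edge, and a shortest path,
all in time $O(rm)$. The circuit for $q$ consists of the derivation of $B$, one
gate for each edge of the path, and a stored derivation of $S$ for each vertex
of the path. On input $(a,u),(a,v),(b,v)$ these gates take distinct values in
$B\times S$, so there are at most $ns$ of them. Choosing the elements $w$ and
writing down the gates takes time $O(rns)\subseteq O(rm)$.

\emph{The terms $p$.} As in~\cite{KOVZ}, we keep a single circuit that computes
both $p_j(x,y,z)$ and $p_j(y,y,z)$. By~\eqref{eq:p},
\[
p_j(y,y,z)=q_j\bigl(p_{j-1}(y,y,z),\,p_{j-1}(y,y,z),\,z\bigr),
\]
so passing from $j-1$ to $j$ adds two copies of the circuit for $q_j$. Hence
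$p$ needs at most $2n^3s$ gates. To determine $q_j$ we evaluate the current
circuit at one triple, in time $O(rn^3s)$. One term $p$ is therefore built in
time $O(rmn^2+rn^5s)$.

\emph{The term $t$.} We keep a circuit that computes both $t_j(x,y,z)$ and
$t_j(x,y,y)$. By~\eqref{eq:t}, step $j$ adds two copies of the circuit for
$p^{(j)}$. There are $s$ steps for each $\alg S\in\cS$, so by~\eqref{eq:sum}
the number of gates is at most
\[
\sum_{\alg S\in\cS}s\cdot 4n^3s\le 8n^5 .
\]
Each step evaluates the current circuit once in $\alg S_j$ and builds one term
$p$. Again by~\eqref{eq:sum}, the total time is
\[
O\Bigl(\sum_{\alg S\in\cS}s\,(rmn^2+rn^5s)\Bigr)\subseteq O(rmn^4+rn^7).
\]

\emph{The term $d_n$.} In the same way, \eqref{eq:d} gives a circuit for $d_n$
made of $2n$ copies of the circuit for $t$. It has at most $16n^6$ gates and is
written down in time $O(rn^6)$. By Lemma~\ref{lem:d}, it represents a
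difference term for $\V(\alg A)$.

Finally, evaluating the circuit for $t$ on all of $A^3$ takes time $O(rn^8)$.
The table of $d_n$ is then obtained from~\eqref{eq:d} in time $O(n^4)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Hardness of the Test}\label{sec:hard}

In this section, as in the previous ones, the language is part of the input.

\begin{proposition}
Deciding whether a finite idempotent algebra generates a variety with a
difference term is P-complete under logspace reductions, even if all basic
operations are binary.
\end{proposition}

\begin{proof}
We reduce from Cook's P-complete path system problem~\cite{Cook}. An instance
consists of a finite set $W$, a set of axioms in $W$, a goal $g\in W$, and
rules $(u,v,w)$, each allowing $w$ to be derived from $u$ and $v$. The question
is whether $g$ is derivable. Adjoin two new elements $0,1$ to $W$ and make them
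the only axioms. Add the rule $(0,1,w)$ for each old axiom $w$, and replace
each rule $(u,u,w)$ by $(0,u,w)$. Let $A=W\cup\{*\}$, where $*$ is new, and add
the rule $(0,g,w)$ for every $w\in A$. None of this changes whether $g$ is
derivable.

The algebra $\alg A$ has binary operations $h_0$, $h_1$, and $f_\rho$ for each
rule $\rho$. Each operation returns $x$ on the pair $(x,y)$ if $x=y$ or $x=*$.
On the remaining pairs, $h_i$ has value $i$, and $f_{(u,v,w)}$ has value $w$ at
$(u,v)$ and value $0$ elsewhere.

If $g$ is not derivable, let $C$ be the set of derivable elements. Then
$*\notin C$, and $C\cup\{*\}$ is a subuniverse that maps onto a two-element
set, with classes $C$ and $\{*\}$. By Lemmas~\ref{lem:set}
and~\ref{lem:blocks} there is no difference term.

If $g$ is derivable, then any two distinct elements generate $0$ and $1$, hence
$g$, hence all of $A$. So $\alg A$ is strictly simple. It is nonabelian, since
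$h_0(0,0)=h_0(0,1)$ and $h_0(1,0)\ne h_0(1,1)$. Thus $\cS$ is empty, and
$\V(\alg A)$ has a difference term by Theorem~\ref{thm:blocker}.
\end{proof}

Step~4 of our algorithm is an instance of the following problem: given lists
$\mathcal X$ and $\mathcal Y$, each of $N$ subsets of $\{1,\dots,D\}$, decide
whether some $X\in\mathcal X$ is contained in some $Y\in\mathcal Y$. After
complementing the members of $\mathcal Y$, this is the Orthogonal Vectors
problem. Any test for difference terms must in effect solve it.

\begin{proposition}\label{prop:OV}
From $\mathcal X$ and $\mathcal Y$ one can construct in time $O(ND)$ an
idempotent algebra $\alg A$, with binary operations and $m=O(ND)$, such that
$\V(\alg A)$ has no difference term if and only if $X\subseteq Y$ for some
$X\in\mathcal X$ and $Y\in\mathcal Y$.
\end{proposition}

\begin{proof}
Let $k=\max(3,\lceil\sqrt N\rceil)$ and $A=\{0,1,2\}\times\mathbb Z_k$. The
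\emph{lines} of $A$ are the $k^2$ triples $\{(0,i),(1,j),(2,i+j)\}$ and the
$3\binom k2\ge k^2$ pairs of points with equal first coordinate. Any two
distinct points lie on exactly one line. Label the triples by members of
$\mathcal X$ and the pairs by members of $\mathcal Y$, using every member at
least once.

Identify each triple with $\mathbb Z_3$ and each pair with a two-element chain.
We define idempotent operations $f_0,\dots,f_D$ line by line. On a line with
label $Z$, put $f_j(x,y)=x$ if $j\notin Z\cup\{0\}$. If $j\in Z\cup\{0\}$, put
$f_j(x,y)=-x-y$ on a triple and $f_j(x,y)=\min(x,y)$ on a pair. Then
$m=9k^2(D+1)=O(ND)$.

The members of $\cB$ are the lines. Each is strictly simple, and the abelian
ones are the triples. Let $P_Z$ consist of all places $(f_j,1)$ and the places
$(f_j,2)$ with $j\in Z\cup\{0\}$. A triple $\alg S$ with label $X$ has
$E(\alg S)=P_X$.

By Lemma~\ref{lem:minimal}, if there is a blocker then there is one in which
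$B$ is a line and $C$ is a single point. For such $B$ and $C$, the condition
$(f_0,1)\in K(C,B)$ holds only if $B$ is a pair and $C$ is its least point. In
that case $K(C,B)=P_Y$, where $Y$ is the label of $B$. Since
$P_X\subseteq P_Y$ if and only if $X\subseteq Y$, the result follows from
Theorem~\ref{thm:blocker}.
\end{proof}

Thus a test running in time $O(m^c)$, with $c\ge1$, would solve Orthogonal
Vectors in time $O((ND)^c)$. By work of Williams~\cite{W}, an exponent $c<2$
would contradict the Strong Exponential Time Hypothesis. A refutation of that
hypothesis was announced in October 2026 (see the account in~\cite{Ch}), so we
do not claim that the exponent $2$ in Theorem~\ref{thm:main} is optimal.
Whether it can be lowered remains open, even for groupoids.

\end{document}
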